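\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\gln{\mathfrak{gl}_n}
\newcommand\hh{\mathfrak{h}}
\newcommand\reg{{\rm reg}}
\newcommand\Aff{{\mathbb A}}
\newcommand\Id{{\bf 1}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\adj{adj}
\DeclareMathOperator\diag{diag}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\pagestyle{plain}

\title{The diagonal commutator scheme, from $n$ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The {\em diagonal commutator scheme} consists of the pairs $(X,Y)$ of
  $n\times n$ matrices with $XY-YX$ diagonal. Knutson showed that it is a
  reduced complete intersection, with the commuting variety as a component.
  We give a short proof, valid in every characteristic. On a dense open
  set $Y$ can be eliminated, leaving $n$ equations whose leading terms
  are squarefree and pairwise coprime.

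  A similar density argument recovers his degeneration of this scheme,
  and its $n!$ components.
\end{abstract}

\maketitle

\tableofcontents

\section{Statements of results}\label{sec:intro}

The {\bf diagonal commutator scheme}
$$ D = \big\{ (X,Y)\in\gln\oplus\gln : [X,Y]\in\hh \big\}, $$
where $\hh$ is the space of diagonal matrices, is defined by the $n^2-n$
off-diagonal entries of $[X,Y]=XY-YX$. It contains the {\bf commuting
variety}, the set $\{[X,Y]=0\}$ with its reduced structure.
Our ground field is algebraically closed, of any characteristic.

Our aim is a short proof of the main theorem of \cite{Kn1}, proved there
over $\mathbb C$.

\begin{Theorem}\label{thm:main}
  The scheme $D$ is reduced, and is a complete intersection of dimension
  $n^2+n$. The commuting variety is an irreducible component of it.
\end{Theorem}

Knutson's proof degenerates $D$ to a scheme with $n!$ components. He
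stratifies that scheme by partial permutations, finds the dimensions of the
strata from those of matrix Schubert varieties, computes a Jacobian on each
component, and compares degrees. The irreducibility of the commuting variety
is quoted.

Young \cite{Y} later showed in all characteristics that $D$ is a complete
intersection, with two components for $n\geq 2$. He studies the second
component through the determinant whose columns are the diagonals of
$\Id,X,\ldots,X^{n-1}$, which he proves irreducible. Kadyrsizova \cite{Ka1}
then extended reducedness to positive characteristic. (We rely on
\cite{Ka1,Ka2} for the contents of \cite{Y}.) Another approach to the
dimension of $D$ is through the fibers of the bracket, which are bounded in
\cite[section 5]{LSZ} one Jordan class at a time.

The proof below has no stratification and no Jacobian, and never has to find
the other components of $D$. We trade $Y$ for the diagonal matrix $H=[X,Y]$,
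which replaces the $n^2-n$ equations by $n$ equations in $(X,H)$. Their
leading monomials are
$$ h_1,\qquad h_2\,x_{11},\qquad h_3\,x_{12}x_{21},\qquad
   h_4\,x_{13}x_{22}x_{31},\qquad\ldots $$
and from this list one reads off both the dimension and the reducedness.
The irreducibility of the commuting variety comes out along the way.

Although the degeneration is no longer needed, it is of interest in itself,
so we reprove the other two theorems of \cite{Kn1} as well. For $z\neq 0$ let
$\rho(z)=\diag(z^{n-1},\ldots,z,1)$, and let $D^z$ be the image of $D$ under
$(X,Y)\mapsto(\rho(z)X,\,Y\rho(z)^{-1})$. Its equations are
\begin{equation}\label{eq:family}
  (XY)_{ij}=z^{j-i}\,(YX)_{ij},\qquad i\neq j.
\end{equation}
(In \cite{Kn1} the exponents in $\rho$ are listed in the opposite order,
which amounts to reversing the basis.) The {\bf lower-upper scheme}
$$ E=\big\{(X,Y) : XY \hbox{ lower triangular, }
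                   YX \hbox{ upper triangular}\big\} $$
is preserved by the action $(L,U)\cdot(X,Y)=(LXU^{-1},\,UYL^{-1})$ of
$B_-\times B_+$, the pairs of invertible lower and upper triangular matrices.
For a permutation matrix $\pi$, put
$$ E_\pi=\overline{(B_-\times B_+)\cdot
   \big\{(\pi t,\,s\pi^{-1}) : s,t \hbox{ invertible diagonal}\big\}}. $$

\begin{Theorem}\label{thm:degen}
  The flat limit $D^0=\lim_{z\to0}D^z$ equals $E$. It is a reduced complete
  intersection, whose components are the $n!$ varieties $E_\pi$.
  The limit of the commuting variety has support $E_{\Id}$.
\end{Theorem}

Beyond linear algebra, the proof of theorem \ref{thm:main} uses two textbook
facts (see \cite{E}, chapters 15 and 18).
\begin{itemize}
\item[(A)] {\em If $r$ nonconstant polynomials have squarefree, pairwise
  coprime leading monomials, they define a reduced scheme of codimension $r$.}
  Indeed, coprimality makes them a Gr\"obner basis, so the initial ideal is
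  radical of codimension $r$, and both properties pass to the ideal itself.
\item[(B)] {\em If $r$ polynomials define a scheme with a dense open subscheme
  that is reduced of codimension $r$, then the whole scheme is a reduced
  complete intersection.} Indeed, it has codimension $r$ by density, and
  complete intersections have no embedded components.
\end{itemize}

Section \ref{sec:main} is the entire proof of theorem \ref{thm:main}.
Theorem \ref{thm:degen} is proved in section \ref{sec:degen}, and we end with
a word on the conjectures of \cite{Kn1}.

\section{Eliminating $Y$}\label{sec:main}

A matrix $X$ is {\bf regular} if $\Id,X,\ldots,X^{n-1}$ are linearly
independent, or equivalently if $X$ has only one Jordan block for each
eigenvalue. These powers are then a basis of the centralizer of $X$.
A superscript ``reg'' will denote the open subscheme on which $X$ is regular.

The first lemma is the device used in \cite{G} to prove the
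Motzkin--Taussky irreducibility theorem \cite{MT}. It works equally well
when $X$ and $Y$ do not commute.

\begin{Lemma}\label{lem:dense}
  The pairs with $X$ regular are dense in $D$, and in the commuting variety.
\end{Lemma}

\begin{proof}
  Given $(X,Y)$, choose a regular $R$ commuting with $Y$: put $Y$ in Jordan
  form, and change the eigenvalues so that different blocks get different
  ones. The commutator is constant along the line $c\mapsto(X+cR,\,Y)$.
  Since regularity is open, $X+cR=c\,(R+c^{-1}X)$ is regular for all but
  finitely many $c$.
\end{proof}

Expand the adjugate of $\lambda\Id+X$ as
$$ \adj(\lambda\Id+X)=\sum_{m=0}^{n-1}A_m(X)\,\lambda^{n-1-m}. $$
For $H=\diag(h_1,\ldots,h_n)$ put $f_m=\Tr(A_m(X)H)$, and define the scheme
$$ W=\big\{(X,H)\in\gln\oplus\hh : f_0=\cdots=f_{n-1}=0\big\}. $$

The next lemma is the classical criterion for solving $[X,Y]=H$ with $X$
regular (see e.g.\ \cite{LR}), with $X$ allowed to vary. The necessity of the
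equations, in the form $\Tr(X^mH)=0$, also appears in
\cite[proposition 5]{Kn1} in connection with a conjecture of Tao.

\begin{Lemma}\label{lem:bundle}
  The map $\phi:(X,Y)\mapsto(X,[X,Y])$ makes the scheme $D^\reg$ a
  Zariski-locally trivial $\Aff^n$-bundle over $W^\reg$.
\end{Lemma}

\begin{proof}
  Since $(\lambda\Id+X)\adj(\lambda\Id+X)=\det(\lambda\Id+X)\,\Id$, we have
  $A_0=\Id$, and each $A_m+XA_{m-1}$ is scalar. So $A_m$ is $\pm X^m$ plus a
  combination of lower powers, and for regular $X$ the $A_m$ are a basis of
  the centralizer. The trace form is nondegenerate, so the $n$ equations
  $\Tr(A_m(X)Z)=0$ on pairs $(X,Z)$ define a subbundle $V$, of rank $n^2-n$,
  of the trivial vector bundle $\gln^\reg\times\gln$ over $\gln^\reg$.

  As $\Tr(A_m[X,Y])=\Tr([A_m,X]Y)=0$, we get a map of vector bundles
  $\phi:\gln^\reg\times\gln\to V$. Its kernel at $X$ is the centralizer, of
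  dimension $n$, so it is onto. A surjection of vector bundles splits
  locally, so $\phi$ is an $\Aff^n$-bundle over $V$. Now restrict this bundle
  to the subscheme of $V$ where the off-diagonal entries of $Z$ vanish.
  By their definitions, that subscheme is $W^\reg$ and its preimage
  is $D^\reg$.
\end{proof}

The main point is that the $f_m$ are already a Gr\"obner basis. Term orders
that pick out antidiagonals of minors are familiar from \cite{KM}, and are
applied to the northwest minors in \cite{Kn2}. A related result is
Kadyrsizova's theorem \cite{Ka2} that Young's determinant defines an
$F$-pure hypersurface.

\begin{Lemma}\label{lem:W}
  The scheme $W$ is reduced, of dimension $n^2$.
\end{Lemma}

\begin{proof}
  The $j$th diagonal entry of $\adj(\lambda\Id+X)$ is the minor of
  $\lambda\Id+X$ omitting row and column $j$. Hence
  $$ f_m=\sum_{|S|=m}\ \sum_{j\notin S}h_j\det X_S, $$
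  where $X_S$ is the principal submatrix on $S\subseteq\{1,\ldots,n\}$.
  The terms of $f_m$ are thus $\pm h_j\prod_{i\in S}x_{i,\sigma(i)}$, with
  $\sigma$ a permutation of $S$, and no monomial occurs twice.

  List the variables as
  $$ h_1>\cdots>h_n>x_{11}>x_{12}>x_{21}>x_{13}>x_{22}>x_{31}>\cdots, $$
  with the $x_{ij}$ in order of increasing $i+j$, and use the graded reverse
  lexicographic order. In a given degree, a monomial using only an initial
  segment of this list beats every monomial that goes beyond the segment.

  Suppose a term of $f_m$ has $i+\sigma(i)\leq m+1$ for all $i\in S$. Then
  $$ m(m+1)\ \geq\ \sum_{i\in S}\big(i+\sigma(i)\big)
     \ =\ 2\sum_{i\in S}i\ \geq\ m(m+1), $$
  which forces $S=\{1,\ldots,m\}$ and $\sigma(i)=m+1-i$. So the terms with
  this $S$ and $\sigma$ beat all others, and among them $j=m+1$ wins.
  The leading monomial of $f_m$ is therefore
  $$ h_{m+1}\ x_{1,m}\,x_{2,m-1}\cdots x_{m,1}. $$
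  For $m=0,\ldots,n-1$ these are squarefree and pairwise coprime,
  so (A) applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
  The scheme $W^\reg$ is open in $W$ and contains $\gln^\reg\times\{0\}$, so
  by lemma \ref{lem:W} it is reduced of dimension $n^2$. By lemma
  \ref{lem:bundle}, $D^\reg$ is reduced of dimension $n^2+n$, that is, of
  codimension $n^2-n$. It is dense in $D$ by lemma \ref{lem:dense}, so by (B),
  $D$ is a reduced complete intersection.

  The commuting pairs in $D^\reg$ form an $\Aff^n$-bundle over
  $\gln^\reg\times\{0\}$, hence an irreducible set of dimension
  $n^2+n=\dim D$. Its closure is a component of $D$, and is the commuting
  variety by lemma \ref{lem:dense}.
\end{proof}

\section{The degeneration and its components}\label{sec:degen}

Let $E^\circ\subseteq E$ be the open subscheme on which the diagonal entries
of $XY$ are distinct and nonzero. It is $B_-\times B_+$-invariant.
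Moving along lines again takes the place of a stratification.

\begin{Lemma}\label{lem:Edense}
  $E^\circ$ is dense in $E$.
\end{Lemma}

\begin{proof}
  Let $(X,Y)\in E$. By Gaussian elimination, we can use $B_-\times B_+$ to
  leave $Y$ with at most one nonzero entry in each row and column, so that
  $Y=s\pi^{-1}$ with $\pi$ a permutation matrix and $s$ diagonal (possibly
  singular). The line $c\mapsto(X+c\pi,\,Y)$ lies in $E$, since only the
  diagonals of the two products change. Hence the pairs with $X$ invertible
  are dense in $E$.

  For such a pair we can instead arrange that $X$ is a permutation matrix
  $\pi$. Take $s$ diagonal with distinct nonzero entries. The line
  $c\mapsto(\pi,\,Y+cs\pi^{-1})$ lies in $E$, and all but finitely many of its
  points lie in $E^\circ$.
\end{proof}

On $E^\circ$ we diagonalize $XY$ and $YX$, as in \cite[section 2]{KZ}.
Let $N_\pm\subseteq B_\pm$ be the unipotent subgroups, and let
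$$ F_\pi=\big\{(\pi t,\,s\pi^{-1}) : s,t\in\hh,\
   st \hbox{ has distinct nonzero diagonal entries}\big\}, $$
a nonempty open subset of $\Aff^{2n}$.

\begin{Lemma}\label{lem:charts}
  The action map $N_-\times N_+\times\coprod_\pi F_\pi\to E^\circ$ is an
  isomorphism of schemes.
\end{Lemma}

\begin{proof}
  We construct the inverse. We will divide only by nowhere vanishing
  functions, so the construction is valid scheme-theoretically.

  Let $a,b\in\hh$ be the diagonal parts of $XY,YX$. On $E^\circ$ the matrix
  $X$ is invertible, so $XY$ and $YX$ are conjugate, and at each point $b$ is
  a rearrangement of $a$. Thus $E^\circ$ is the disjoint union, over
  permutations $\pi$, of the open subschemes on which $a_i-b_j$ is invertible
  for all $i\neq\pi(j)$. Work on one of these.

  Solving for eigenvectors by substitution, which divides only by the
  $a_i-a_j$ and $b_i-b_j$ with $i\neq j$, gives unique $L\in N_-$ and
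  $U\in N_+$ with $XY=LaL^{-1}$ and $YX=UbU^{-1}$. The pair
  $(X',Y')=(L,U)^{-1}\cdot(X,Y)$ has $X'Y'=a$ and $Y'X'=b$. So $aX'=X'b$,
  that is, $(a_i-b_j)X'_{ij}=0$. Hence $X'=\pi t$ with $t$ invertible
  diagonal, and $Y'=bt^{-1}\pi^{-1}$, so $(X',Y')\in F_\pi$. The inverse is
  $(X,Y)\mapsto\big(L,U,(X',Y')\big)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:degen}]
  By lemma \ref{lem:charts}, $E^\circ$ is smooth of dimension $n^2+n$, with
  $n!$ components $(N_-\times N_+)\cdot F_\pi$. Their closures are the
  $E_\pi$, because $F_\pi$ is dense in the set of all $(\pi t,s\pi^{-1})$, and
  that set is preserved by pairs of invertible diagonal matrices. Since $E$ is
  defined by $n^2-n$ equations, lemma \ref{lem:Edense} and (B) show that it is
  a reduced complete intersection with components $E_\pi$.

  Clearing denominators in (\ref{eq:family}) and setting $z=0$ shows that
  $D^0\subseteq E$. A flat limit preserves the Hilbert function, and $D$ and
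  $E$ have the same one, both being complete intersections of $n^2-n$
  quadrics. So $D^0=E$.

  Finally, the closure of the family of commuting varieties is irreducible of
  dimension $n^2+n+1$. Its fiber at $z=0$ contains the origin, and has pure
  dimension $n^2+n$ by the principal ideal theorem, so its support is a
  nonempty union of components of $E$. The equation $\diag(XY)=\diag(YX)$
  holds throughout this family. On $F_\pi$ it reads $\pi(st)\pi^{-1}=st$,
  which forces $\pi=\Id$.
\end{proof}

\section{Remarks on the conjectures}

Knutson conjectured that $D$ has only one component besides the commuting
variety. This is Young's theorem, which we have neither used nor reproved.
Lemmas \ref{lem:dense} and \ref{lem:bundle} do match the components of $D$
with those of $W^\reg$. The equations of $W$ are linear in $H$, and up to sign
the determinant of this linear system is the one Young studies.

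The conjectures that motivated \cite{Kn1}, that the commuting scheme is
reduced and Cohen--Macaulay, lie much deeper. A proof in characteristic zero
and in large characteristic, by way of the categorical Langlands
correspondence, is given in the recent preprint \cite{SY}. Nothing above
depends on it.

\end{document}
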